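\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\obf}{\mathbf 0}
\newcommand{\ibf}{\mathbf 1}
\newcommand{\so}{\mathsf o}
\newcommand{\sk}{\mathsf c}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bounded zeros on recursive sequences of graphs]{When are the zeros of the independence polynomial bounded on a recursive sequence of graphs?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
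Hlushchanka and Peters proved that a stable and expanding graph recursion with a maximally independent starting graph produces independence polynomials with bounded zeros. We remove the expansion hypothesis and replace maximal independence by a condition on independence numbers alone. The new condition is decidable, and it is necessary and sufficient for the zeros to be bounded under every boundary condition. For the free boundary condition alone, we show that boundedness is undecidable, even for one fixed stable and expanding recursion. We also prove that the zeros avoid a neighborhood of the positive real axis for every non-degenerate recursion and every starting graph.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}
The complex zeros of partition functions govern both phase transitions \cite{YL52} and the efficiency of approximation algorithms \cite{PR17}. On lattices they are hard to locate, and even their boundedness is a delicate matter \cite{dBBPR23}. On recursively defined graphs the partition functions are computed by iterating a rational map, and much more can be said; see for instance \cite{BLR17,CR21}.

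Hlushchanka and Peters \cite{HP24} set up a general framework of this kind for the independence polynomial. A graph $G_{n+1}=\RR(G_n)$ is built from $m$ copies of $G_n$, joined at $k$ marked vertices through fixed connecting graphs. They proved that the zeros of the polynomials $Z_{G_n}$ are bounded if $\RR$ is \emph{stable} and \emph{expanding} and $G_0$ is \emph{maximally independent}. The last condition is restrictive. It asks for a unique largest independent set under each boundary condition, and it prescribes how the sizes of these sets differ. Their recent paper \cite{HP26} treats recursions in which the copies are joined by identifying vertices. For stable and expanding recursions of this type, it shows that the zeros avoid a neighborhood of $[0,\infty)$ for every $G_0$. Its boundedness theorem still assumes maximal independence.

We determine the condition that should replace maximal independence. For an expanding recursion, we call a marked graph \emph{additive} if the size of a largest independent set is an affine function of the boundary condition $x\in\{0,1\}^k$ on the marked vertices. The \emph{conditioned polynomials} count the independent sets with a given boundary condition. Full definitions, including the non-expanding case, follow below.

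\begin{theorem}[Main result]\label{thm:main}
Let $\RR$ be a non-degenerate graph recursion, let $G_0$ be any marked graph, and put $G_n=\RR^n(G_0)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{m:real} The zeros of the polynomials $Z_{G_n}$ avoid a neighborhood of $(0,\infty)$ that is independent of $n$. If $\RR$ is stable, the same holds for $[0,\infty)$.
\item\label{m:suff} If $\RR$ is stable and some $G_n$ is additive, then the zeros of all $Z_{G_n}$ and of all conditioned polynomials are uniformly bounded.
\item\label{m:nec} If no $G_n$ is additive, then there is $\gamma>0$ such that, for every large $n$, some conditioned polynomial of $G_n$ has a zero of modulus greater than $n^\gamma$.
\end{enumerate}
In particular, for a stable recursion the zeros of the conditioned polynomials are bounded if and only if some $G_n$ is additive. This condition is decidable from $\RR$ and $G_0$.
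\end{theorem}

Part \ref{m:suff} contains the boundedness theorems of \cite{HP24,HP26}, and part \ref{m:nec} is a converse. Part \ref{m:real} extends the main theorem of \cite{HP26} to non-expanding recursions and to arbitrary connecting graphs. By the argument of Yang and Lee \cite{YL52}, it excludes phase transitions.

One would also like a necessary and sufficient condition for the single sequence $Z_{G_n}$, without the conditioned polynomials. Our second result shows that no such condition can be checked by an algorithm.

\begin{theorem}\label{thm:undec}
There is a stable and expanding graph recursion $\RR$ for which the following problem is undecidable: given $G_0$, are the zeros of the polynomials $Z_{\RR^n(G_0)}$ uniformly bounded?
\end{theorem}

The invariant manifold used below and its normal superattraction were discovered in \cite{HP24}. Its description as a Segre variety, and the strategy of combining superattraction with decay of correlations at real parameters, come from \cite{HP26}. We reprove what we need in greater generality. The new ingredient is a decay estimate that is uniform over all non-negative weights, so that it also applies at $\lambda=\infty$. The proof of \ref{m:nec} transports this decay through a zero-free region; a related use of zero-freeness appears in \cite{Reg23}. Theorem~\ref{thm:undec} follows the tradition of simulating machines by dynamical systems \cite{Moo90}.

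\subsection{Independence polynomial and boundary conditions}
Graphs are finite and loopless, and $[k]=\{1,\dots,k\}$. The \emph{independence polynomial} of $G$ is $Z_G(\lambda)=\sum_I\lambda^{\#I}$, where $I$ runs over the independent sets of $G$.

A \emph{marked graph} has $k$ distinct vertices labeled $1,\dots,k$. For $x\in\{0,1\}^k$, let $Z_G(\lambda,x)$ be the sum over those $I$ that contain the vertex labeled $j$ exactly when $x_j=1$. Put $|x|=\sum_jx_j$ and
\[
\alpha_G(x)=\deg Z_G(\lambda,x)\in\Z\cup\{-\infty\}.
\]
The \emph{conditioned polynomials} of $G$ are the $Z_G(\lambda,x)$ that do not vanish identically. Up to the factor $\lambda^{|x|}$, each is the independence polynomial of $G$ with the marked vertices and some of their neighbors deleted.

\subsection{Recursive definition}\label{ss:rec}
We recall the setting of \cite{HP24}. Let $m\ge2$ and $k\ge1$.

\begin{definition}[Gluing data and graph recursion]
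\emph{Gluing data} $(H,\Sigma,\Upsilon,\Phi)$ consist of:
\begin{itemize}
\item a multi-hypergraph $H$ on $[m]$ with edge labels $\ell(e)\in[k]$, such that the edges with any given label partition $[m]$;
\item for each edge $e$, a connected rooted graph $\Sigma_e$ and a map $\Upsilon_e\colon e\to V(\Sigma_e)$;
\item an injective map $\Phi\colon[k]\to E(H)$.
\end{itemize}
To form $\RR(G)$, take $m$ copies of the marked graph $G$ together with the graphs $\Sigma_e$. Whenever $i\in e$, identify the vertex labeled $\ell(e)$ in copy $i$ with $\Upsilon_e(i)$. The new label $j$ goes to the root of $\Sigma_{\Phi(j)}$.
\end{definition}

Put $\Lambda(j)=\ell(\Phi(j))$. Each iterate $\RR^p$ is again a graph recursion, with $\Lambda^p$ in place of $\Lambda$. For $\RR^2$ the copies are indexed by $[m]^2$. Its edges are the sets $e\times\Phi(\ell(e))$, with label $\Lambda(\ell(e))$, and the sets $\{i\}\times e$ for $e$ outside the image of $\Phi$, with label $\ell(e)$. Its labeling map is $j\mapsto\Phi(j)\times\Phi(\Lambda(j))$.

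\begin{definition}
The recursion is \emph{non-degenerate} if $\#\Phi(j)=1$ for every $\Lambda$-periodic label $j$. It is \emph{stable} if moreover $\Sigma_{\Phi(j)}$ is a single vertex for these $j$. It is \emph{expanding} if, for some iterate, the sets $\Phi(1),\dots,\Phi(k)$ are pairwise disjoint.
\end{definition}

Non-degeneracy and stability pass to iterates. To work without expansion, we group the labels that stay close to each other. Replace every $\Sigma_e$ by a single vertex, start from the complete graph $K_k$, and let $d_n(j,j')\le\infty$ be the distance between the vertices labeled $j$ and $j'$ after $n$ steps. Then
\begin{equation}\label{eq:dist}
d_{n+1}(j,j')=\min\sum_{s=1}^r d_n\bigl(\ell(e_{s-1}),\ell(e_s)\bigr),
\end{equation}
where the minimum is over chains of distinct edges $\Phi(j)=e_0,\dots,e_r=\Phi(j')$ in which consecutive edges intersect. Since $d_1\ge d_0$, the functions $d_n$ increase to a limit $d_\infty$, which satisfies \eqref{eq:dist} with $d_\infty$ on both sides.

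\begin{definition}[Blocks]
The \emph{blocks} of $\RR$ are the classes of the equivalence relation $d_\infty(j,j')<\infty$ on $[k]$.
\end{definition}

All iterates of $\RR$ have the same blocks. If the sets $\Phi(j)$ are pairwise disjoint, then \eqref{eq:dist} at least doubles the smallest distance. So the blocks of an expanding recursion are single labels.

\subsection{Additive graphs}
We write $x_B$ for the restriction of $x$ to a block $B$.

\begin{definition}[Additive graph]
A marked graph $G$ is \emph{additive} for $\RR$ if there are functions $a_B\colon\{0,1\}^B\to\Z\cup\{-\infty\}$ such that $\alpha_G(x)=\sum_Ba_B(x_B)$ for all $x$.
\end{definition}

For an expanding recursion this means that $\alpha_G(x)=\alpha_G(\obf)+\sum_jc_jx_j$ for some integers $c_j$. Maximal independence in the sense of \cite{HP24} is the special case in which all $c_j$ equal $1$ and every $Z_G(\lambda,x)$ is monic.

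We end the introduction with three examples. In the first two, $m=k=3$, the edges labeled $j$ are $\Phi(j)=\{j\}$ and $[3]\setminus\{j\}$, each $\Sigma_{\Phi(j)}$ is a single vertex, and $G_0=K_3$.

\begin{example}[Hanoi graphs]
Join each pair of copies by an edge. The vertices of $G_n$ are partitioned into $3^n$ triangles, so $\alpha_{G_n}\le3^n$. In copy $i$ of $G_0$ in $G_1$, choose the vertex labeled $i$ if $x_i=1$, and the vertex labeled $i+1$ modulo $3$ otherwise. This gives $\alpha_{G_1}\equiv3$, and induction gives $\alpha_{G_n}\equiv3^n$ for $n\ge1$. Thus no $G_n$ is maximally independent, but $G_1$ is additive and the zeros are bounded.
\end{example}

\begin{example}[Sierpi\'nski gasket graphs]
Now join the copies by identifying vertices. Put $\lambda=\tau^{-2}$ and $y_i=\tau^{3^n+i}Z_{G_n}(\lambda,x)$, where $|x|=i$. For $n=1$ we have $(y_0,\dots,y_3)=(3\tau+\tau^3,1+\tau^2,\tau,1)$, and a recursion step acts by
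\[
y_i\longmapsto\operatorname{tr}\left[\begin{pmatrix}y_0&y_1\\y_1&y_2\end{pmatrix}^{3-i}\begin{pmatrix}y_1&y_2\\y_2&y_3\end{pmatrix}^{i}\right].
\]
By induction, $y_1$ and $y_3$ have the same constant term $c_n>0$, and $y_0,y_2$ have simple zeros at $\tau=0$. Hence $\alpha_{G_n}(x)=\lfloor(3^n+|x|)/2\rfloor$ (compare \cite{SLZ18}), and no $G_n$ is additive.

Here the zeros of $Z_{G_n}$ itself are also unbounded. If $y_2=c_nq_n\tau+\cdots$, then $q_{n+1}\ge5q_n/2$, and the coefficient of $\tau^2$ in the next $y_3$ is at least $3q_n^2c_{n+1}$. So the at most $3^{n+1}$ zeros of $Z_{G_{n+1}}$ have a sum of modulus at least $3(25/4)^{n-1}$.
\end{example}

\begin{example}[The remaining hypotheses are needed]
Let $k=1$ and $m=2$, with edges $\Phi(1)=\{1\}$ and $\{2\}$, connecting graphs $K_2$ and $K_1$ respectively, and $G_0=K_1$. This recursion is non-degenerate but not stable, and every $G_n$ is additive. If the root of $K_2$ is not the attaching vertex, then $G_n$ has a path on $n+1$ vertices as a component, and the zeros are unbounded. If it is the attaching vertex, then $Z_{G_n}$ is divisible by $(1+\lambda)^n+\lambda$, and zeros accumulate at $0$. Finally, Cayley trees arise from a degenerate recursion, and their zeros accumulate at a positive parameter; see \cite{PRR26}.
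\end{example}

Thus for non-degenerate recursions that are not stable, additivity is necessary but not sufficient for the conditioned zeros to be bounded. We do not obtain an exact criterion in that case.

\section{From gluing data to rational iteration}

\subsection{Junctions and a normal form}
Call two edges of $H$ \emph{linked} if they intersect and their labels lie in one block. The classes of the equivalence relation generated by linking are the \emph{junctions}. The labels of the edges in a junction $J$ lie in a single block $\beta(J)$, and we write $I(J)\subseteq[m]$ for the union of these edges. For each block $B$, the sets $I(J)$ with $\beta(J)=B$ partition $[m]$.

By \eqref{eq:dist} for $d_\infty$, two labels $j,j'$ lie in one block exactly when $\Phi(j)$ and $\Phi(j')$ lie in one junction. So $\Phi$ induces an injective map $B\mapsto J_B$ from blocks to junctions.

A block $B$ is \emph{fixed} if there is $i\in[m]$ with $\Phi(j)=\{i\}$ and $\Lambda(j)=j$ for all $j\in B$. In that case $J_B=\Phi(B)$, $I(J_B)=\{i\}$ and $\beta(J_B)=B$. We say that $\RR$ is in \emph{normal form} if
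\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} the block $\beta(J_B)$ is fixed for every block $B$;
\item\label{N2} the sets $I(J_B)$ are pairwise disjoint.
\end{enumerate}

\begin{lemma}\label{lem:normal}
Every non-degenerate recursion has an iterate in normal form.
\end{lemma}

\begin{proof}
Pass to an iterate with $\Lambda\circ\Lambda=\Lambda$, and put
\[
P_a=\{j:\Lambda(j)=j,\ \Phi(j)=\{a\}\},\qquad a\in[m].
\]
By non-degeneracy these sets cover $\Lambda([k])$. We claim that every non-empty $P_a$ is a block. By \eqref{eq:dist}, distinct labels in $P_a$ remain at distance $1$.

Suppose that the minimum $\mu$ of $d_\infty(j,j')$ over $j\in P_a$ and $j'\notin P_a$ is finite. Take a pair attaining it and an optimal chain in \eqref{eq:dist}. The chain starts in $\Phi(P_a)$ and ends outside $\Phi(P_a)$. Its first edge outside $\Phi(P_a)$ contains $a$, so the label of that edge is not in $P_a$, and the step to it costs at least $\mu$. Since each step costs at least $1$, the chain has only this step. Hence $a\in\Phi(j')$, $\Lambda(j')\notin P_a$ and $d_\infty(j,\Lambda(j'))=\mu$. The same argument for the pair $(j,\Lambda(j'))$ gives $a\in\Phi(\Lambda(j'))$. Then $\Lambda(j')\in P_a$, a contradiction.

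This proves the claim, and with it \ref{N1} for $\RR$ and $\RR^2$. Suppose $\beta(J_B)=P_a$. By the description of the edges of $\RR^2$, the junction of $\RR^2$ assigned to $B$ involves exactly the copies $I(J_B)\times\{a\}$. These sets are pairwise disjoint because $B\mapsto J_B$ is injective. So $\RR^2$ is in normal form.
\end{proof}

\subsection{Dynamical representation}
Put $z_G(x)=\lambda^{-|x|}Z_G(\lambda,x)$. This is a polynomial in $\lambda$ with non-negative coefficients, and $z_G(x)\le z_G(\obf)$ for $\lambda\ge0$. Let $X_B=\{0,1\}^B$ and $X=\prod_BX_B$. Sorting the independent sets of $\RR(G)$ by the boundary conditions $y_1,\dots,y_m$ of the copies gives $z_{\RR(G)}=F(z_G)$, where
\begin{equation}\label{eq:F}
F(z)(x)=\sum_{y_1,\dots,y_m\in X}\ \prod_{i=1}^mz(y_i)\prod_JW_J(y_J,x).
\end{equation}
Here $y_J$ is the tuple of the restrictions $y_{i,\beta(J)}$ with $i\in I(J)$. The weight $W_J$ is a product over $e\in J$. The factor for $e$ is the generating polynomial of the independent sets of $\Sigma_e$ that take the values prescribed by $y_J$ at the attaching vertices. If $e=\Phi(j)$, we also prescribe the value $x_j$ at the root and divide by $\lambda^{x_j}$. In particular, $W_J$ depends on $x$ only if $J=J_B$ for some $B$, and then only through $x_B$.

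We call any map of the form \eqref{eq:F} with this dependence on $x$ a \emph{gluing map}, allowing arbitrary finite sets $X_B$ and arbitrary complex weights. The rational map it induces on $\PP(\C^X)$ is denoted by $\widehat F$. For a fixed block $B$, the weight $W_{J_B}$ is a square matrix $M_B$ with rows indexed by $x_B$. For the independence polynomial, $M_B=\bigotimes_{j\in B}M_j$ with $2\times2$ matrices $M_j$, and it is the identity if $\RR$ is stable.

\subsection{Invariant manifold}
A vector $v\in\C^X$ is a \emph{product} if $v(x)=\prod_Bv_B(x_B)$. The non-zero products form a compact complex submanifold $\MM\subset\PP(\C^X)$, the Segre variety.

Allowing a different vector in each copy turns \eqref{eq:F} into an $m$-linear map. On products $v^1,\dots,v^m$ the sum splits over the junctions:
\begin{equation}\label{eq:prod}
\begin{gathered}
F(v^1,\dots,v^m)(x)=c\prod_Bv'_B(x_B),\\
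v'_B(x_B)=\sum_{y_J}W_J(y_J,x_B)\prod_{i\in I(J)}v^i_{\beta(J)}(y_{i,\beta(J)}),\qquad J=J_B.
\end{gathered}
\end{equation}
The scalar $c$ is the product of the analogous sums for the other junctions. So $\MM$ is invariant wherever $\widehat F$ is defined. In normal form we also obtain:
\begin{enumerate}[label=(P)]
\item\label{P} If $v$ is a product and $F(v)\ne0$, then $\widehat F[v]$ depends only on the factors of $v$ at the fixed blocks. Its factor at a fixed block $B$ is $M_Bv_B$.
\end{enumerate}

\begin{corollary}\label{cor:add}
If $G$ is additive, then so is $\RR(G)$. For stable $\RR$, it is decidable whether some $G_n$ is additive.
\end{corollary}

\begin{proof}
There is no cancellation in \eqref{eq:F}. Hence the entries of $z_{\RR(G)}$ have the same degrees as those of $F(v)$, where $v(x)=\lambda^{\deg z_G(x)}$ and $\lambda^{-\infty}=0$. If $G$ is additive, then $v$ is a product, and the first claim follows from \eqref{eq:prod}.

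For the same reason, the function $\alpha_{G_n}-\alpha_{G_n}(\obf)$ determines its successor. If $\RR$ is stable, then the degrees of the marked vertices of $G_n$ are bounded by some $b$. Indeed, the degrees at periodic labels are only permuted, and every label reaches a periodic one within $k$ steps of $\Lambda$. The function therefore takes values in $\{-\infty\}\cup\{-kb,\dots,k\}$, and it suffices to compute it until it repeats. The blocks are computable too: in the proof of Lemma~\ref{lem:normal}, the sets $P_a$ determine the junctions containing the edges $\Phi(j)$.
\end{proof}

\section{Attraction to the invariant manifold}

In this section the recursion is in normal form. We prove a local statement for complex weights and a global one for non-negative weights.

\subsection{Stability of fixed points}

\begin{prop}\label{prop:stab}
Let $F_t$ be gluing maps whose weights are holomorphic in $t$ near $t_0$. Let $v^*\ne0$ be a product such that $F_{t_0}(v^*)$ is a non-zero multiple of $v^*$. Suppose that for each fixed block $B$ there is a non-vanishing holomorphic function $\rho_B$ such that $M_B(t_0)v_B^*=\rho_B(t_0)v_B^*$ and the matrices $(M_B(t)/\rho_B(t))^n$ are bounded uniformly in $n$ and in $t$ near $t_0$.

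Then for every neighborhood $U$ of $\xi^*=[v^*]$ and all $(t,\xi)$ sufficiently close to $(t_0,\xi^*)$, the $\widehat F_t$-orbit of $\xi$ stays in $U$ and never meets a point where $F_t$ vanishes.
\end{prop}

The hypothesis on $M_B$ holds trivially when $M_B$ is the identity.

\begin{proof}
We work in an affine chart near $\xi^*$, where $F_t\neq0$ and $\widehat F_t$ is holomorphic. Let $\delta(\xi)$ be the distance from $\xi$ to $\MM$.

\emph{Transverse contraction.} Let $v$ be a product near $v^*$. The derivative of $F_t$ at $v$ sends $\eta$ to $\sum_iF_t(v,\dots,\eta,\dots,v)$, with $\eta$ in position $i$. Let $\eta$ be a standard basis vector, which is a product. By \eqref{eq:prod} and \ref{N2}, each summand is a multiple of a product that differs from $F_t(v)$ in at most one factor. Such a vector is tangent to the cone over $\MM$ at $F_t(v)$. Hence, at points of $\MM$, the whole image of the derivative of $\widehat F_t$ is tangent to $\MM$. Taylor's formula gives
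\begin{equation}\label{eq:quad}
\delta(\widehat F_t\xi)\le C\,\delta(\xi)^2\qquad\text{near }(t_0,\xi^*).
\end{equation}

\emph{Orbits in $\MM$.} Use the suitably normalized factors $v_B$ as coordinates on $\MM$. Let $v^{(n)}$ be obtained from $v$ by replacing $v_B$ with $(M_B(t)/\rho_B(t))^nv_B$ at each fixed block. The holomorphic maps $(t,v)\mapsto v^{(n)}$ are uniformly bounded and send $(t_0,v^*)$ to $v^*$. By the Cauchy estimates they are uniformly Lipschitz near that point. By \ref{P} and induction, $\widehat F_t^{\,n+1}[v]=\widehat F_t[v^{(n)}]$, and this point is close to $\xi^*$. So on some neighborhood of $(t_0,\xi^*)$ in $\C\times\MM$, all maps $(t,\xi)\mapsto\widehat F_t^{\,n}\xi$ are defined and have a common Lipschitz constant $L$.

\emph{General orbits.} Let $(\xi_s)$ be an orbit, and let $p_s\in\MM$ be a point nearest to $\xi_s$. Fix a small $r>0$. Suppose that $|t-t_0|<r$ and $|\xi_s-\xi^*|<r$ for all $s\le n$. For these $s$, \eqref{eq:quad} gives $\delta(\xi_{s+1})\le\delta(\xi_s)/2$, and hence $|p_{s+1}-\widehat F_tp_s|\le C'\delta(\xi_s)$. Therefore
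\[
|p_{n+1}-\widehat F_t^{\,n+1}p_0|\le\sum_{s=0}^n\bigl|\widehat F_t^{\,n-s}p_{s+1}-\widehat F_t^{\,n-s}(\widehat F_tp_s)\bigr|\le2LC'\delta(\xi_0).
\]
Also $|\widehat F_t^{\,n+1}p_0-\xi^*|\le L(|p_0-\xi^*|+|t-t_0|)$. Thus
\[
|\xi_{n+1}-\xi^*|\le C''\bigl(|\xi_0-\xi^*|+|t-t_0|\bigr)
\]
with $C''$ independent of $n$. If the right side is less than $r$, the induction continues for all $n$.
\end{proof}

\subsection{Decay of correlations}
The \emph{Hilbert distance} between non-zero, non-negative vectors $p,q$ with the same support is $\log\max(p/q)-\log\min(p/q)$, with the extrema taken over the support. It does not increase under non-negative linear maps. The diameter of a set does not increase when its non-negative linear combinations are added to it. We also use Birkhoff's theorem \cite{Bir57}: if a positive matrix $w$ satisfies
\[
\frac{w(y,x)\,w(y',x')}{w(y,x')\,w(y',x)}\le e^{4E}\qquad\text{for all }x,x',y,y',
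\]
then it multiplies Hilbert distances by at most $\tanh E$.

Let $z\ge0$ be a non-zero vector whose support is a product set $\Omega=\prod_B\Omega_B$. For a block $B$, write its entries as $z(a,y)$, where $a\in\Omega_B$ and $y$ is the state of the other blocks. Define
\begin{equation}\label{eq:D}
D_B(z)=\max_{a,a',y,y'}\log\frac{z(a,y)\,z(a',y')}{z(a,y')\,z(a',y)},
\end{equation}
with all arguments in the support. This is the Hilbert diameter of the set of rows $z(a,\cdot)$. Let $D(z)$ be the maximum of $D_B(z)$ over all blocks, and $D^*(z)$ the maximum over the fixed blocks.

Fix $o\in\Omega$ and put $v(x)=z(o)\prod_B\bigl(z(x_B,o_{B^c})/z(o)\bigr)$. Changing $o$ into $x$ one block at a time shows that this product satisfies
\begin{equation}\label{eq:approx}
e^{-kD(z)}\,v\le z\le e^{kD(z)}\,v.
\end{equation}

\begin{lemma}\label{lem:contract}
Let $F$ be a gluing map with non-negative weights, let $z$ be as above, and suppose $F(z)\ne0$. Then $F(z)$ has product support, and
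\[
D(F(z))\le mD^*(z),\qquad D^*(F(z))\le\tanh\bigl(mkD(z)\bigr)\,D^*(z).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:approx}, $F(z)$ has the same support as the product $F(v)$. Fix a block $B$, and put $I=I(J_B)$ and $A=\beta(J_B)$. Grouping terms in \eqref{eq:F} gives
\[
F(z)(b,x)=\sum_{a\in\Omega_A^I}W_{J_B}(a,b)\,g_a(x),\qquad
g_a(x)=\sum_{y}w(y,x)\prod_{i\in I}z(a_i,y_i).
\]
Here $b\in X_B$, $x$ is the state of the blocks other than $B$, and $y_i$ is the state of the blocks other than $A$ in copy $i$. The matrix $w\ge0$ collects the copies outside $I$ and the junctions other than $J_B$; it does not depend on $a$ or $b$.

Thus $D_B(F(z))$ is at most the diameter of the vectors $g_a$. These are the images under $w$ of the vectors $\bigotimes_{i\in I}z(a_i,\cdot)$, whose diameter is at most $\#I\cdot D_A(z)$. Since $A$ is fixed by \ref{N1}, the first inequality follows.

Now let $B$ be fixed, so that $A=B$ and $I=\{i\}$. In the definition of $w$, replace $z$ by $v$ in all copies. The sum then splits into one factor for each junction $J\ne J_B$. That factor depends on $y$ only if $i\in I(J)$, and on $x$ only if $J=J_{B'}$ for some $B'\ne B$. By \ref{N2}, no factor depends on both. So the modified matrix has the form $w_1(y)w_2(x)$, and \eqref{eq:approx} gives
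\[
e^{-E}w_1(y)w_2(x)\le w(y,x)\le e^{E}w_1(y)w_2(x),\qquad E=mkD(z).
\]
Delete the zero rows and columns of $w$. Birkhoff's theorem then bounds the diameter of the $g_a$ by $\tanh(E)D_B(z)$.
\end{proof}

\begin{prop}\label{prop:decay}
Let $F$ be a gluing map with non-negative weights, and let $z_{n+1}=F(z_n)$ be an orbit of non-zero, non-negative vectors. Suppose that $z_0$ has product support and $D(z_0)\le\Delta$. Put $\kappa=m^2k$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{d:a} If $s\ge0$ is an integer and $n\ge e^{3\kappa\Delta}+2s+2$, then $D(z_n)\le\exp(-2^s)$.
\item\label{d:b} If every $M_B$ is the identity, then $[z_n]$ converges to a point $[v^*]\in\MM$, where $v^*\geq0$ has the same support as $z_1$ and $F(v^*)$ is a non-zero multiple of $v^*$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $u_n=D^*(z_n)$. By Lemma~\ref{lem:contract}, $u_n$ is non-increasing and $D(z_n)\le m\Delta$ for all $n$. Hence
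\[
u_{n+1}\le\tanh(\kappa\Delta)\,u_n\le(1-e^{-2\kappa\Delta})\,u_n.
\]
For $N=\lceil e^{3\kappa\Delta}\rceil$ we get $\kappa u_N\le\kappa\Delta\exp(-e^{\kappa\Delta})\le e^{-1}$. The lemma also gives
\[
u_{n+2}\le mkD(z_{n+1})\,u_{n+1}\le\kappa u_n^2.
\]
So $\kappa u_{N+2s}\le\exp(-2^s)$, and \ref{d:a} follows from $D(z_n)\le mu_{n-1}$.

For \ref{d:b}, let $v$ approximate $z_n$ as in \eqref{eq:approx}. Then $z_{n+1}$ and $z_{n+2}$ agree with $F(v)$ and $F^2(v)$, respectively, up to entrywise factors between $e^{-\kappa D(z_n)}$ and $e^{\kappa D(z_n)}$. By \ref{P}, $F(v)$ and $F^2(v)$ are proportional. So $z_{n+1}$ and $z_{n+2}$ have the same support, and their Hilbert distance is at most $4\kappa D(z_n)$. These distances are summable by \ref{d:a}, so there is a limit $[v^*]$ with that support. It is a product because $D(v^*)=0$. Finally $F(v^*)\ne0$ because $F(z_1)\ne0$, and $[v^*]$ is fixed by continuity.
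\end{proof}

\section{Location and boundedness of zeros}

We now prove Theorem~\ref{thm:main}; decidability was shown in Corollary~\ref{cor:add}. Choose $p$ such that $\RR^p$ is in normal form. It suffices to treat each subsequence $(G_{pn+r})_n$ separately, and finitely many terms may be discarded. By Corollary~\ref{cor:add}, the hypotheses of \ref{m:suff} and \ref{m:nec} pass to these subsequences.

We therefore assume that $\RR$ is in normal form. We write $z_n=z_{G_n}$, and $F_\lambda$ for the map \eqref{eq:F}. By \ref{N2}, marked vertices from different blocks are not adjacent in $G_n$ for $n\ge1$. After discarding $G_0$, every $z_n$ has product support.

\subsection{The positive real axis}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{m:real}]
Fix $\lambda_0>0$, or $\lambda_0\ge0$ if $\RR$ is stable. For a label $j$ in a fixed block there are three cases.
\begin{itemize}
\item $\Sigma_{\Phi(j)}$ is a single vertex. Then $M_j$ is the identity.
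\item The root of $\Sigma_{\Phi(j)}$ is not the attaching vertex. Then the entries $(0,0)$, $(0,1)$, $(1,0)$ of $M_j(\lambda_0)$ are positive, so $M_j(\lambda_0)$ is primitive.
\item The root is the attaching vertex and has a neighbor in $\Sigma_{\Phi(j)}$. Then $M_j$ is diagonal, and at $\lambda_0$ its entry $(0,0)$ is strictly the larger one.
\end{itemize}
In each case $M_j$ has a holomorphic eigenvalue $\rho_j$ such that $(M_j/\rho_j)^n$ converges uniformly near $\lambda_0$. The limit $\Pi_j$ at $\lambda_0$ is non-negative, with positive entry $(0,0)$. Put $\rho_B=\prod_{j\in B}\rho_j$ and $\Pi_B=\bigotimes_{j\in B}\Pi_j$.

At $\lambda_0$, the points $[z_n]$ lie in the compact set $\{[z]:z(\obf)=1,\ 0\le z\le1\}$, on which $F_{\lambda_0}(z)(\obf)\ge1$. Their set $\mathcal A$ of accumulation points is therefore compact and forward invariant. By Proposition~\ref{prop:decay}\ref{d:a} and \eqref{eq:approx}, $\mathcal A\subset\MM$.

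Take $[v]\in\mathcal A$. Along its orbit, the factor at each fixed block converges projectively to $\Pi_Bv_B$. This vector is non-zero, and it is an eigenvector of $M_B(\lambda_0)$ for $\rho_B(\lambda_0)$. Let $\xi$ be an accumulation point of this orbit. By \ref{P}, the point $\xi^*=\widehat F_{\lambda_0}\xi\in\mathcal A$ is fixed and satisfies the hypotheses of Proposition~\ref{prop:stab}.

Choose a neighborhood $U$ of $\xi^*$ such that $\sum_x\lambda^{|x|}z(x)\ne0$ for $[z]\in U$ and $\lambda$ near $\lambda_0$. As $\xi^*\in\mathcal A$, there is $N$ such that Proposition~\ref{prop:stab} applies to $[z_N]$ for all $\lambda$ near $\lambda_0$. For these $\lambda$ we have $Z_{G_n}(\lambda)\ne0$ whenever $n\ge N$. The finitely many earlier polynomials are positive at $\lambda_0$, which finishes the proof.
\end{proof}

\subsection{Additive graphs have bounded zeros}
Additivity lets us rescale so that $\lambda=\infty$ behaves like a positive real parameter.

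\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{m:suff}]
We may assume that every $G_n$ is additive. Write
\[
\deg z_n(x)=h_n+\sum_Ba_{n,B}(x_B),\qquad a_{n,B}(\obf)=0.
\]
Take degrees in \eqref{eq:prod}, as in Corollary~\ref{cor:add}. Since $\RR$ is stable, $a_{n,B}$ is independent of $n$ when $B$ is fixed. By \ref{N1}, the same then holds for every $B$ and $n\ge1$. After discarding one more term we write $a_{n,B}=a_B$, and we put $a(x)=\sum_Ba_B(x_B)$. From now on we use the state sets $X_B=\{a_B>-\infty\}$. The omitted entries of $z_n$ vanish identically, so \eqref{eq:F} remains valid.

For a junction $J$, put $a_J(y_J)=\sum_{i\in I(J)}a_{\beta(J)}(y_{i,\beta(J)})$, and let $h_J$ be the degree of $\sum_{y_J}W_J(y_J,\obf)\lambda^{a_J(y_J)}$. Then \eqref{eq:prod} shows that $h_{n+1}=mh_n+\sum_Jh_J$, and that
\[
\deg\sum_{y_J}W_J(y_J,x_B)\,\lambda^{a_J(y_J)}=h_J+a_B(x_B)\qquad\text{for }J=J_B.
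\]
Put $t=1/\lambda$ and define
\[
\zeta_n(x)=\lambda^{-h_n-a(x)}z_n(x),\qquad
\widetilde W_J=\lambda^{a_J(y_J)-h_J-a_B(x_B)}\,W_J,
\]
where the term $a_B(x_B)$ is present only if $J=J_B$. By the degree formulas, these are polynomials in $t$ with non-negative coefficients. The gluing map $\widetilde F_t$ with weights $\widetilde W_J$ satisfies $\zeta_{n+1}=\widetilde F_t(\zeta_n)$, and its matrices $M_B$ are identities.

At $t=0$, the entry $\zeta_n(x)$ is the number of largest independent sets with boundary condition $x$. It is positive for every $x\in X$. By Proposition~\ref{prop:decay}\ref{d:b}, this orbit converges projectively to a fixed product $v^*$ with all entries positive. Proposition~\ref{prop:stab} now gives $N$ and $\eps>0$ such that, for $n\ge N$ and $|t|<\eps$,
\[
\zeta_n(x)=c_n(t)\,v^*(x)\bigl(1+\eta_{n,x}(t)\bigr),\qquad c_n(t)\ne0,\quad|\eta_{n,x}(t)|\le\tfrac12.
\]
So the conditioned polynomials of these $G_n$ have no zeros in $|\lambda|>1/\eps$. Moreover
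\[
Z_{G_n}(\lambda)=c_n(t)\,\lambda^{h_n}\sum_{x\in X}\lambda^{a(x)+|x|}\,v^*(x)\bigl(1+\eta_{n,x}(t)\bigr).
\]
Let $b=\max_x(a(x)+|x|)$. The terms with exponent $b$ add up to $\lambda^b$ times a number with real part at least $\frac12\min v^*$. The other terms are $O(|\lambda|^{b-1})$ uniformly in $n$. Hence the zeros of all $Z_{G_n}$ with $n\ge N$ lie in one disk. The graphs with $n<N$ contribute only finitely many zeros.
\end{proof}

\subsection{Non-additive graphs have large zeros}
We use the two-constants theorem \cite[Section~4.3]{Ran95} in the following form. Let $Q=\{s:1\le\operatorname{Re}s\le4,\ |\operatorname{Im}s|\le7\}$. There is an absolute constant $\omega\in(0,1)$, the harmonic measure of the slit $[2,3]$ in $Q$ seen from $2+2\pi i$, such that every $f$ holomorphic near $Q$ satisfies
\begin{equation}\label{eq:two}
|f(2+2\pi i)|\le\Bigl(\max_{[2,3]}|f|\Bigr)^{\omega}\Bigl(\max_Q|f|\Bigr)^{1-\omega}.
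\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{m:nec}]
Put $V_n=\#V(G_n)$, so that $V_n=O(m^n)$. For real $\lambda\ge2$, the non-zero entries of $z_0$ lie between $1$ and $(1+\lambda)^{V_0}$. Hence $D(z_0)\le4V_0\log\lambda$. Put $\gamma=1/(24\kappa V_0)$ and $R=n^\gamma$. For $\lambda\le e^3R$, the term $e^{3\kappa\Delta}$ in Proposition~\ref{prop:decay}\ref{d:a} is $O(\sqrt n)$. So for all large $n$,
\begin{equation}\label{eq:small}
D(z_n)\le\exp\bigl(-2^{\lfloor n/3\rfloor}\bigr)\qquad\text{for all }\lambda\in[e^2R,e^3R].
\end{equation}

Regard the cross-ratios of $z_n$ in \eqref{eq:D} as rational functions of $\lambda$. If each had numerator and denominator of equal degree, then changing $\obf$ into $x$ one block at a time would show that $G_n$ is additive. So one of them has the form
\[
\chi(\lambda)=c\,\lambda^d\prod_\nu(1-\lambda_\nu/\lambda)^{\pm1},\qquad c>0,\quad1\le|d|\le2V_n,
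\]
with at most $4V_n$ factors, where each $\lambda_\nu$ is a zero of a conditioned polynomial.

Suppose that all $|\lambda_\nu|\le R$. Using principal logarithms, define
\[
f(s)=\log(cR^d)+ds+\sum_\nu\pm\log\bigl(1-\lambda_\nu R^{-1}e^{-s}\bigr),\qquad\operatorname{Re}s>0.
\]
The non-real zeros come in conjugate pairs. So for real $s$, the value $f(s)$ is the real logarithm of $\chi(Re^s)$, and \eqref{eq:small} bounds $|f|$ on $[2,3]$. On $Q$ every logarithm in the sum has modulus at most $1$, so $|f(s)-f(2)|=O(V_n)$. By \eqref{eq:two},
\[
|f(2+2\pi i)|\le\exp\bigl(-\omega2^{\lfloor n/3\rfloor}\bigr)\cdot O(m^n).
\]
On the other hand, $f(2+2\pi i)=f(2)+2\pi id$ has modulus at least $2\pi$. For large $n$ this is a contradiction, so some $|\lambda_\nu|$ exceeds $n^\gamma$. Returning to the original indexing of the sequence only requires a smaller $\gamma$.
\end{proof}

\section{Undecidability for the free boundary condition}

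We prove Theorem~\ref{thm:undec} in two steps. First we build a polynomial map with non-negative coefficients in which one coordinate comes to dominate exactly when a counter machine halts. Then we realize this map as the action of a graph recursion on leading coefficients.

\subsection{A polynomial map that runs a counter machine}
There is a counter machine for which it is undecidable whether it halts from given initial counter values \cite{Min67}. Add one counter for each control state, equal to $1$ in that state and to $0$ otherwise. A run is then a sequence $Y_n\in\Z_{\ge0}^q$ with
\[
Y_{n+1}=Y_n+\delta(\eps(Y_n)).
\]
Here $\eps(Y)\in\{0,1\}^q$ indicates the non-zero coordinates of $Y$, and $\delta\colon\{0,1\}^q\to\{-1,0,1\}^q$ is a fixed map. We let coordinate $q$ belong to the halting state, and set $\delta(\eps)=0$ when $\eps_q=1$.

Let $S=\{\so,\sk,1,\dots,q,\dagger\}$. Put $\delta_\so=\delta_\sk=0$ and $\delta_\dagger(\eps)=\eps_q$. For $s\in S$ and $\eps\in\{0,1\}^q$, define a monomial in the variables $(u_r)_{r\in S}$ by
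\[
\mu_{s,\eps}(u)=u_s^3\,\Bigl(\frac{u_\sk}{u_\so}\Bigr)^{6\delta_s(\eps)}\ \prod_{p=1}^q\Bigl(\frac{u_p}{u_\sk}\Bigr)^{24\eps_p}\ \prod_{r\in S}u_r^{2M}.
\]
There are $N=2^q\,\#S$ pairs $(s,\eps)$. Put $k=2\,\#S$, and fix $M$ so large that every variable has exponent at least $k+N\,\#S$ in every $\mu_{s,\eps}$. All these monomials have the odd degree $m=3+2M\,\#S$. In $\mu_{s,\eps}$ the exponent of $u_s$ is odd and all other exponents are even. Define a homogeneous map $P$ by
\[
P_s(u)=\sum_\eps\mu_{s,\eps}(u)\quad(s\ne\dagger),\qquad P_\dagger(u)=u_\dagger^m+\sum_\eps\mu_{\dagger,\eps}(u).
\]
Given an initial configuration $Y_0$, put $K_n=2^{(q+1)3^n}$ and $u_n=P^n(u_0)$, where
\[
u_{0,\so}=K_0^2,\qquad u_{0,\sk}=K_0^3,\qquad u_{0,p}=K_0^{2+2Y_{0,p}},\qquad u_{0,\dagger}=1.
\]

\begin{lemma}\label{lem:machine}
If the machine halts, then $u_{n,\dagger}/u_{n,s}\to\infty$ for all $s\ne\dagger$. If it does not, then $u_{n,\so}/u_{n,\dagger}\ge K_n^{3/2}$ for all $n$.
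\end{lemma}

\begin{proof}
Since $P_\sk/P_\so=(u_\sk/u_\so)^3$, we have $u_{n,\sk}/u_{n,\so}=K_n$. Extend the run by $Y_{0,\dagger}=-1$ and $Y_{n+1,\dagger}=Y_{n,\dagger}+\delta_\dagger(\eps(Y_n))$. For $s\in[q]\cup\{\dagger\}$, write
\[
u_{n,s}/u_{n,\so}=K_n^{2Y_{n,s}+\eta_{n,s}},\qquad\eta_{0,s}=0.
\]

Suppose that $|\eta_{n,p}|\le\frac12$ for all $p\in[q]$. Then $u_{n,p}/u_{n,\sk}$ is at least $K_n^{1/2}$ if $Y_{n,p}>0$, and at most $K_n^{-1/2}$ otherwise. Replacing $\eps(Y_n)$ by any other $\eps$ therefore divides the product over $p$ in $\mu_{s,\eps}$ by at least $K_n^{12}$. It multiplies the factor $K_n^{6\delta_s(\eps)}$ by at most $K_n^{12}$. Hence, for all $s\in S$,
\[
\mu_{s,\eps(Y_n)}(u_n)\le\sum_\eps\mu_{s,\eps}(u_n)\le2^q\mu_{s,\eps(Y_n)}(u_n).
\]
Dividing $P_p$ by $P_\so$ gives
\[
|\eta_{n+1,p}-\eta_{n,p}|\le\frac{\log2^{q+1}}{\log K_{n+1}}=3^{-n-1}.
\]
These bounds sum to $\frac12$, so by induction $|\eta_{n,p}|\le\frac12$ for all $n$. The extra term in $P_\dagger$ is positive, so the same computation gives $\eta_{n,\dagger}\ge-\frac12$.

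If the machine halts, then $Y_{n,\dagger}\to\infty$ while the other counters become constant. This proves the first claim. If it does not halt, then $Y_{n,\dagger}=-1$ for all $n$. As long as $\eta_{n,\dagger}\le\frac12$, the coordinate $u_{n,\dagger}$ is the smallest one, so $u_{n,\dagger}^m\le\mu_{\dagger,\eps(Y_n)}(u_n)$. Then $P_\dagger(u_n)\le2^{q+1}\mu_{\dagger,\eps(Y_n)}(u_n)$, and $\eta_{n+1,\dagger}\le\eta_{n,\dagger}+3^{-n-1}$. By induction $\eta_{n,\dagger}\le\frac12$ for all $n$, which is the second claim.
\end{proof}

\subsection{Encoding the monomials}
A connecting graph sees only one label in each copy. We therefore encode $S$ by binary words in such a way that the monomials of $P$ can be recognized one label at a time.

Let $A=S\setminus\{\dagger\}$. Assign a set $C_j\subseteq A$ to each label $j\in[k]$, using $A$ itself twice and each one-element subset of $A$ twice. Define the \emph{codeword} $b(s)\in\{0,1\}^k$ by $b(s)_j=0$ if and only if $s\in C_j$. The codewords are distinct, $b(\dagger)=\ibf=(1,\dots,1)$, and $|b(s)|=k-4$ for $s\in A$.

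Number the pairs $(s,\eps)$ by $\nu=1,\dots,N$. For the $\nu$-th pair, choose a word $\sigma^\nu\in S^m$ with $\prod_iu_{\sigma^\nu_i}=\mu_{s,\eps}(u)$, arranged as follows. Its first $k$ letters are $s$. They are followed by $N$ \emph{slots} of length $\#A$. Slot $\nu$ lists the elements of $A$, and the other slots are filled with $\dagger$. The remaining letters come last, in any order. The choice of $M$ makes this possible. Let $\sigma^0$ be the constant word $\dagger\cdots\dagger$.

For $\sigma\in S^m$ and $j\in[k]$, put
\[
\pi_j(\sigma)=\bigl(b(\sigma_i)_j\bigr)_{i\in[m]\setminus\{j\}},\qquad T_j=\{\pi_j(\sigma^\nu):0\le\nu\le N\}.
\]
After the $j$-th letter of $\sigma^\nu$ is removed, every letter occurs an even number of times. So all elements of $T_j$ have an even number of ones.

\begin{lemma}\label{lem:code}
If $\pi_j(\sigma)\in T_j$ for all $j$, then $\sigma$ is one of $\sigma^0,\dots,\sigma^N$.
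\end{lemma}

\begin{proof}
Suppose $\pi_j(\sigma)=\pi_j(\sigma^\nu)$. Then $\nu$ is the number of the unique slot in which $\sigma$ has a letter from $C_j$, or $0$ if there is none. So $\nu$ depends only on the set $C=C_j$, and we call it $\nu(C)$. The two labels with this set omit different positions. Hence $\sigma$ and $\sigma^{\nu(C)}$ have letters from $C$ in exactly the same positions.

Let $\nu=\nu(A)$. If $\nu=0$, then $\sigma=\sigma^0$. Otherwise every letter $s$ in slot $\nu$ of $\sigma$ belongs to $A$ and satisfies $\nu(\{s\})=\nu$. Thus $\sigma$ agrees with $\sigma^\nu$ on that slot, which therefore contains all of $A$. So $\nu(\{s\})=\nu$ for all $s\in A$, and $\sigma=\sigma^\nu$.
\end{proof}

\subsection{Realization by graphs}
From here on we write $\lambda=\tau^{-2}$.

\begin{lemma}\label{lem:gadget}
Let $r\ge1$, and let $f\colon\{0,1\}^r\to\Z_{\ge0}$ vanish whenever $|x|$ is odd. One can construct a connected graph $\Gamma_f$ with $r$ marked vertices such that, for every $x$, the function $\tau^{2(r+1)-|x|}z_{\Gamma_f}(x)$ is a polynomial in $\tau$ with constant term $f(x)$.
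\end{lemma}

\begin{proof}
Start with $r$ pairwise non-adjacent marked vertices. For each $y$, add $f(y)$ independent sets of size $r+1-|y|/2$, called parts. Join their vertices to the marked vertices $j$ with $y_j=0$. Join any two vertices in different parts, and add one vertex adjacent to everything. An independent set meets at most one part, so
\[
z_{\Gamma_f}(x)=1+\lambda\cdot1_{x=\obf}+\sum_{y\ge x}f(y)\bigl((1+\lambda)^{r+1-|y|/2}-1\bigr).
\]
After multiplication by $\tau^{2(r+1)-|x|}$, the summand for $y$ begins with $f(y)\tau^{|y|-|x|}$, and the first two terms vanish at $\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Let $m$ and $k$ be as above. For each label $j$, let $H$ have the two edges $\Phi(j)=\{j\}$ and $e_j=[m]\setminus\{j\}$. Let $\Sigma_{\Phi(j)}$ be a single vertex. Let $\Sigma_{e_j}$ be the graph of Lemma~\ref{lem:gadget} for the indicator function of $T_j$, attached at its $m-1$ marked vertices and rooted anywhere. This recursion is stable, expanding and in normal form, and it does not depend on $Y_0$.

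Given $Y_0$, let $G_0=\Gamma_f$, where $f(b(s))=u_{0,s}$ and $f$ vanishes off the codewords. This graph is computable from $Y_0$. We show that the zeros of $Z_{G_n}$ are bounded if and only if the machine halts.

Put $h_0=k+1$, $h_{n+1}=mh_n+km$ and $\zeta_n(x)=\tau^{2h_n-|x|}z_{G_n}(x)$. Then
\begin{equation}\label{eq:Ztau}
Z_{G_n}(\lambda)=\lambda^{h_n+k/2}\sum_x\tau^{k-|x|}\zeta_n(x).
\end{equation}
In \eqref{eq:F}, the edge $e_j$ has weight $\lambda^{|y_{e_j}|}z_{\Sigma_{e_j}}(y_{e_j})$, and every non-zero term satisfies $\sum_i|y_i|=|x|+\sum_j|y_{e_j}|$. Hence $\zeta_{n+1}=\widetilde F_\tau(\zeta_n)$, where $\widetilde F_\tau$ is the gluing map with the identity matrix at each $\Phi(j)$ and the weight $\tau^{2m-|y|}z_{\Sigma_{e_j}}(y)$ at $e_j$. By Lemma~\ref{lem:gadget}, these weights and all $\zeta_n(x)$ are polynomials in $\tau$ with non-negative coefficients.

At $\tau=0$, the weight at $e_j$ is the indicator function of $T_j$. Consider a vector supported on the codewords, with value $u_s$ at $b(s)$. By Lemma~\ref{lem:code}, its image under $\widetilde F_0$ receives contributions exactly from the words $\sigma^0,\dots,\sigma^N$. A word that begins with $k$ letters $s$ contributes its monomial to the entry $b(s)$. So $\widetilde F_0$ acts on such vectors as $P$ does. In particular, at $\tau=0$ the vector $\zeta_n$ is supported on the codewords, and $\zeta_n(b(s))=u_{n,s}$.

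Suppose that the machine halts. By Lemma~\ref{lem:machine}, at $\tau=0$ the points $[\zeta_n]$ converge to $[v^*]$, where $v^*$ is the basis vector at $\ibf$. This vector is a product, and $\widetilde F_0(v^*)=v^*$. By Proposition~\ref{prop:stab}, there is $\tau_0\in(0,1)$ such that
\[
|\zeta_n(x)|<2^{-k}|\zeta_n(\ibf)|\qquad\text{for all $x\ne\ibf$, all $|\tau|<\tau_0$ and all large $n$.}
\]
Then the sum in \eqref{eq:Ztau} does not vanish, so the zeros are bounded.

Suppose that the machine does not halt. By \eqref{eq:Ztau}, $Z_{G_n}$ has degree $\alpha_n=h_n+k/2=O(m^n)$ and leading coefficient $u_{n,\dagger}$. Since $|b(\so)|=k-4$, its coefficient of $\lambda^{\alpha_n-2}$ is at least $u_{n,\so}$. Let $R_n$ be the largest modulus of a zero. Vieta's formulas and Lemma~\ref{lem:machine} give
\[
\binom{\alpha_n}{2}R_n^2\ge\frac{u_{n,\so}}{u_{n,\dagger}}\ge K_n^{3/2}.
\]
The right side grows doubly exponentially in $n$, so $R_n\to\infty$.
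\end{proof}

\end{document}
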